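\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\F{\mathcal F}
\def\J{\mathcal J}
\def\Err{\mathcal E}
\def\eps{\varepsilon}

\title{Equilibria in Dynkin ghost games with arbitrary payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider preemption games in which no player knows whether her competitors exist. For two players we prove that a Nash equilibrium in randomised stopping times exists when each player has her own continuous payoff process. No relation between the two processes and no Markov structure is needed. The number of players cannot be increased: there is a three-player game with bounded continuous payoffs in a Brownian filtration that has no Nash equilibrium.
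\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}
In a preemption game several players wait for a good moment to take a prize, and only the first to act receives it. These games belong to the class of stopping games that goes back to Dynkin \cite{D}. Existence of equilibria is delicate for them, because each player would like to act an instant before the others. For two players in continuous time, exact equilibria are obtained in \cite{HZ} when each player prefers the other to stop first, while for general payoffs \cite{LS} provides $\eps$-equilibria. With three players even these may fail to exist \cite{LSV}; see \cite{SST} for recent positive results in discrete time. Preemption among players who know of each other is studied in \cite{RS} and \cite{CO}. For zero-sum stopping games with asymmetric information there is a general existence theory \cite{DMP}, based on a minimax theorem.

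De Angelis and Ekstr\"om \cite{DE} introduced the \emph{ghost game}, a nonzero-sum preemption game in which each of two players is unsure whether the other one exists. They constructed an explicit equilibrium in randomised stopping times when both players have the \emph{same} payoff $e^{-rt}g(Y_t)$, where $Y$ is a continuous strong Markov process. Their construction rests on the fact that the equilibrium value can be read off from the one-player problem.

Ekstr\"om and Wang \cite{EW} allowed different payoffs, and a consolation for the preempted player. They proved a verification theorem and solved several special cases, in which one can tell in advance which player is prepared to wait longer. For a game as simple as a put holder against a call holder they derived a free boundary problem, which they left unsolved \cite[Section 5]{EW}. We know of no general existence result for ghost games with different payoffs.

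\subsection*{Our contribution}
We show that the answer to the existence question depends on the number of players.

For two players an equilibrium always exists (Theorem \ref{thm:main}). The payoffs may be any two non-negative continuous processes, in any filtration whose martingales are continuous, subject only to the conditions that \cite{DE} imposes on the one-player problem. In particular, in the Markovian model of \cite{DE} the common function $g$ can be replaced by two unrelated functions. The put--call game is covered, under the tie rule of either \cite{DE} or \cite{EW}. The equilibrium is not explicit, and we do not treat consolation. We also assume that each player is absent with positive probability, so the boundary case of \cite{DE} in which one player is known to be present is not included.

For three or more players the statement is false, even with bounded payoffs in a Brownian filtration (Theorem \ref{thm:three}).

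The difficulty in the first result is that randomised stopping times are compact only in a weak topology \cite{BC}, in which the players' payoffs are not jointly continuous. We get around this by showing that the nonzero-sum game has a property familiar from zero-sum games: approximate equilibria can be \emph{interchanged}, one player's strategy being taken from each. This property survives weak limits. For the second result we build a game in which any equilibrium would give a strong solution of a discrete Tsirelson equation. The obstruction is that of \cite{T,Y}; a related failure of fixed point theorems for random maps appears in \cite{OO}.

Section \ref{sec:setup} describes the game, and Section \ref{sec:obs} reduces the two-player case to a set of martingale conditions. The interchange property is proved in Section \ref{sec:comp} and the equilibrium is constructed in Section \ref{sec:NE}. Section \ref{sec:three} contains the three-player example.

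\section{Set-up}\label{sec:setup}

Let $(\Omega,\F,(\F_t)_{t\ge0},\P)$ satisfy the usual conditions, with $\F_0$ trivial. There are $n\ge2$ players. For each $i$ the space also carries
\begin{itemize}
\item[(a)] an event $A_i$ of probability $\pi_i\in(0,1)$, on which Player $i$ is active;
\item[(b)] a uniform random variable $U_i$ on $(0,1)$.
\end{itemize}
These are independent of each other and of $\F_\infty$. For $n=2$, the parameters of \cite{DE} are $p_1=\pi_2$ and $p_2=\pi_1$.

\begin{definition}{\bf (Randomised stopping times.)}
A strategy of Player $i$ is an adapted, right-continuous, non-decreasing process $\Gamma^i$ with values in $[0,1]$ and $\Gamma^i_{0-}=0$. With $\gamma^i(u):=\inf\{t\ge0:\Gamma^i_t>u\}$, the player stops at $\gamma^i(U_i)$.
\end{definition}

Player $i$ has a payoff process $G^i$, with $G^i_\infty:=0$. If she stops at time $t$, she receives nothing if an active opponent has stopped earlier. Otherwise she receives $G^i_t/(1+k)$, where $k$ is the number of active opponents who stop at $t$.

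Let $P^i_t$ be the conditional expectation of this amount given $\F_\infty$, and put $S^i:=1-\pi_i\Gamma^i$. The process $P^i$ is optional, it depends only on the opponents' strategies, and
\begin{equation}\label{eq:P}
G^i_t\prod_{j\ne i}S^j_t\le P^i_t\le G^i_t\min_{j\ne i}\tfrac12(S^j_{t-}+S^j_t).
\end{equation}
The first inequality is an equality if no $S^j$, $j\neq i$, jumps at $t$. The second is an equality if $n=2$. The expected payoff of Player $i$ is
\begin{equation}\label{eq:J}
\J_i=\E\int_{[0,\infty)}P^i_t\,d\Gamma^i_t=\int_0^1\E\big[P^i_{\gamma^i(u)}\big]\,du .
\end{equation}

\begin{definition}{\bf (Nash equilibrium.)}
The strategies $(\Gamma^1,\dots,\Gamma^n)$ form a Nash equilibrium if no player can increase her expected payoff by changing only her own strategy.
\end{definition}

By \eqref{eq:J}, this holds if and only if, for each $i$ and almost every $u$, the time $\gamma^i(u)$ maximises $\E[P^i_\sigma]$ over all stopping times $\sigma$.

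The one-player problems are described by
\[
V^i_t:=\operatorname*{ess\,sup}_{\sigma\ge t}\E[G^i_\sigma|\F_t],\qquad \tau_i:=\inf\{t\ge0:V^i_t=G^i_t\}.
\]

\begin{assumption}\label{ass}
Every martingale has a continuous version. Each $G^i$ is non-negative, adapted and continuous on $[0,\infty)$, with $\E[\sup_tG^i_t]<\infty$. Each $V^i$ is continuous and strictly positive on $[0,\infty)$, and $V^i_0=\E[G^i_{\tau_i}]$.
\end{assumption}

It follows that $V^i_{t\wedge\tau_i}=\E[G^i_{\tau_i}|\F_t]$. Moreover, every stopping time $\sigma$ is predictable, with $\F_{\sigma-}=\F_\sigma$.

\begin{remark}\label{rem:Markov}
Assumption \ref{ass} holds in the model of \cite{DE} with $G^i_t=e^{-rt}g_i(Y_t)$, provided each $g_i$ satisfies the conditions imposed there on $g$. Positivity of $V^i$ comes from the regularity of $Y$. To see that martingales are continuous, let $\zeta=\prod_kf_k(Y_{t_k})$ with $f_k$ bounded. By the strong Markov property, the c\`adl\`ag martingale $\E[\zeta|\F_t]$ is a Borel function of $t$ and of the path of $Y$ up to $t$. It is therefore predictable, hence continuous, and such $\zeta$ are total in $L^2(\F_\infty)$.
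\end{remark}

\section{Preliminary observations on the payoffs}\label{sec:obs}

Until Section \ref{sec:three} there are two players and Assumption \ref{ass} is in force. We write $j=3-i$, $\kappa_i=1-\pi_i$ and $\kappa=\kappa_1\wedge\kappa_2$.

\subsection{Reduction to bounded payoffs}

\begin{lemma}\label{lem:red}
In proving that an equilibrium exists we may assume the following: $0\le G^i\le1$; both $G^i$ are constant after a finite stopping time $\theta$; and $V^i_t\ge v(t)$ for a continuous deterministic function $v>0$.
\end{lemma}

\begin{proof}
Put $\tau=\tau_1\wedge\tau_2$. Let $\hat G^i$ equal $G^i$ on $[0,\tau]$, be affine on $[\tau,\tau+1]$ and be constant afterwards. Its final value is $V^i_\tau/2$ if $\tau_i=\tau$, and $V^i_\tau$ if $\tau_i>\tau$.

Consider an equilibrium for $\hat G$. On $\{\tau_i=\tau<\infty\}$, stopping at $\tau$ is strictly better for Player $i$ than waiting, so $\Gamma^i_\tau=1$ there. In both games, waiting beyond $\tau$ is worth at most $V^i_\tau S^j_\tau$ to Player $i$. On $\{\tau_i=\tau\}$ she gets at least this much by stopping at $\tau$. On $\{\tau_i>\tau\}$ the process $S^j$ is constant after $\tau$, and the bound is attained at $\tau_i$ in the original game and at $\tau+1$ in the modified one. Hence we obtain an equilibrium for $G$ by moving to $\tau_i$ the mass of $\Gamma^i$ that is left after $\tau$.

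The process $D_t=V^1_{t\wedge\tau}+V^2_{t\wedge\tau}$ is a positive, continuous, uniformly integrable martingale, and $D_\infty=0$ on $\{\tau=\infty\}$. Replace $\P$ by $(D_\infty/D_0)\cdot\P$ and $\hat G^i$ by $\hat G^i/D\le1$. This divides all expected payoffs by $D_0$. The two measures are equivalent on each $\F_t$, so strategies for the newly completed filtration have versions adapted to the old one, and martingales are still continuous. Now $\theta=\tau+1$ is finite almost surely.

The new one-player values are at least $\ell^i_t=V^i_{t\wedge\tau}/(2D_t)>0$. Put $\psi=1/\ell^1+1/\ell^2$ and change time by the continuous, strictly increasing clock $t+\max_{s\le t}\psi_s-\psi_0$. This does not affect the game, and it gives the last condition with $v(t)=1/(t+\psi_0)$.
\end{proof}

We assume these three properties from now on. It is convenient to extend time to $[-1,\infty)$, with $\F_t=\F_0$, $G^i_t=(1+t)G^i_0$ and $v(t)=v(0)$ for $t\le0$. Integrals with no limits are over $[-1,\infty)$. We put $\nu=\P\otimes e^{-t-1}dt$.

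\subsection{Martingale conditions for an equilibrium}
Below, $F=(F^1,F^2)$ stands for $G$ or for $G+\eps$ with $0<\eps\le1$.

\begin{definition}
A \emph{candidate} is a quadruple $X=(S^1,S^2,M^1,M^2)$ of processes on $[-1,\infty)$ such that
\begin{itemize}
\item $S^i$ is adapted, right-continuous and non-increasing, its left limit at time $-1$ is a constant $s_i\in[\kappa_i,1]$, and $S^i=\kappa_i$ from time $\theta+1$ on;
\item $M^i$ is a martingale with values in $[0,3]$.
\end{itemize}
We call $s=(s_1,s_2)$ the initial state. The candidate \emph{dominates} $F$ if $M^i_t\ge F^i_tS^j_{t-}$ for all $t$ and $i$. It is a \emph{solution} for $F$ if, in addition, $M^i=F^iS^j$ holds $|dS^i|$-almost everywhere. It is \emph{balanced} for $F$ if $S=s$ on $[-1,0)$ and, for $i=1,2$,
\begin{equation}\label{eq:bal}
s_i<1\ \Rightarrow\ M^i_0\le\tfrac12F^i_0(1+s_j),\qquad s_i>\kappa_i\ \Rightarrow\ M^i_0\ge\tfrac12F^i_0(1+s_j).
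\end{equation}
\end{definition}

The initial state is the result of a round of simultaneous decisions at time $0$. A candidate that dominates $F$ satisfies $M^i_t\ge\kappa v(t)>0$, by optional sampling. In a solution, therefore, $F^i>0$ holds $|dS^i|$-a.e., and $S^1$ and $S^2$ have no common jumps.

\begin{proposition}\label{prop:ver}
If $X$ is a balanced solution for $G$, then $\Gamma^i_t=(1-S^i_t)/\pi_i$, $t\ge0$, is a Nash equilibrium.
\end{proposition}

\begin{proof}
On $(0,\infty)$ we have $P^i\le M^i$, with equality $d\Gamma^i$-a.e. So every positive stopping time is worth at most $M^i_0$, and the mass of $\Gamma^i$ on $(0,\infty)$ earns exactly $M^i_0$ per unit. It remains to compare $M^i_0$ with $P^i_0=\frac12G^i_0(1+S^j_0)$.

If $\Gamma^i_0<1$ then $s_i>\kappa_i$, and \eqref{eq:bal} gives $P^i_0\le M^i_0$.

Suppose that $\Gamma^i_0>0$. We need $P^i_0\ge M^i_0$. If $S^i_0<s_i$, then $M^i_0=G^i_0S^j_0\le P^i_0$. Otherwise $S^i_0=s_i<1$, and by \eqref{eq:bal} it suffices to show that $S^j_0=s_j$. If we had $S^j_0<s_j$, then $0<M^j_0=G^j_0s_i$, while \eqref{eq:bal} would give $M^j_0\ge\frac12G^j_0(1+s_i)$. This contradicts $s_i<1$.
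\end{proof}

We say that candidates $X^m$ converge \emph{weakly} to $X$ if the initial states converge, $S^{m}\to S$ weakly in $L^2(\nu)$, and $M^{m}_\infty\to M_\infty$ weakly in $L^2(\P)$. By Mazur's lemma and Doob's inequality, there are then finite convex combinations of $X^m,X^{m+1},\dots$ that converge \emph{pathwise}. By this we mean that, almost surely, the martingales converge uniformly and the measures $|dS^i|$ converge weakly.

It follows that every sequence of candidates has a subsequence converging weakly to a candidate. It also follows that
\begin{equation}\label{eq:usc}
\limsup_m\E\int f\,|dS^{i,m}|\le\E\int f\,|dS^i|
\end{equation}
for every bounded measurable $f(\omega,t)$ that is upper semicontinuous in $t$. Indeed, pass to a subsequence attaining the $\limsup$, take convex combinations, and apply the portmanteau theorem and Fatou's lemma. Finally, weak limits of balanced candidates are balanced.

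\section{Comparison of two candidates}\label{sec:comp}

\subsection{Two lemmas on a pair of monotonicity conditions}\label{sec:pair}
This subsection is independent of the game. We work on an arbitrary filtered space satisfying the usual conditions, with time set $[0,\infty)$, where martingales may jump. For $i=1,2$ we are given
\begin{itemize}
\item a bounded continuous adapted process $\delta^i$, with total variation bounded by a constant;
\item a bounded, strictly positive martingale $\lambda^i$;
\item a bounded semimartingale $N^i$ such that $\int\delta^i\,dN^i$ is a local submartingale.
\end{itemize}
We put
\[
\rho^i=N^i/\lambda^i,\qquad z^i=\rho^i-\delta^j,\qquad \alpha^i=\rho^i\delta^i,\qquad q=\delta^1\delta^2,
\]
and we assume that
\begin{equation}\label{eq:move}
z^i\,d\delta^i\ge0\quad\text{as measures},\quad i=1,2.
\end{equation}
Since $\alpha^i-q=z^i\delta^i$, this implies that $|\delta^i|$ can increase only where $\alpha^i\ge q$, and can decrease only where $\alpha^i\le q$. For $h\ge0$ consider the condition
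\[
(K_h)\qquad \alpha^1\vee\alpha^2\le q\vee h\quad\text{and}\quad\alpha^1\wedge\alpha^2\le h.
\]
A finite stopping time $T$ is called \emph{regular} if $(K_0)$ holds at $T$ and both $\lambda^i$ are bounded below on $[0,T]$ by a positive constant.

\begin{lemma}\label{lem:A}
Let $T$ be regular, and let $h_0\ge0$ be a constant with $q_0\le h_0$. The following hold on $[0,T]$.
\begin{itemize}
\item[(i)] Condition $(K_{h_0})$ holds at all times.
\item[(ii)] On each interval where $q>h_0$, there is an $i$ such that $\alpha^i=q$ and $\delta^j$ is constant.
\item[(iii)] For $h>h_0$, the process $\sqrt{\lambda^1\lambda^2\Pi^h}$ is a supermartingale, where
\begin{equation}\label{eq:Pi}
\Pi^h=\frac{(h-\alpha^1)(h-\alpha^2)}{h-q}\ \text{ on }\{q<h\},\qquad \Pi^h=h-\alpha^1\wedge\alpha^2\ \text{ on }\{q>h_0\}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Call a time a \emph{corner} if $\alpha^1\wedge\alpha^2\ge q$. Let $h^*$ be the least constant $h\ge h_0$ such that, almost surely, $q\le h$ at every corner in $[0,T]$. We first prove (i)--(iii) with $h^*$ in place of $h_0$, and then show that $h^*=h_0$.

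\medskip
{\em Step 1.} We show that $\alpha^i\le q\vee h^*$. Take $i=1$ and $h>h^*$, and put $Y=\lambda^1(\alpha^1-q\vee h)$. Then
\[
dY=\delta^1dN^1-(q\vee h)\,d\lambda^1+\lambda^1\big[\rho^1d\delta^1-1_{\{q>h\}}(\delta^2d\delta^1+\delta^1d\delta^2)\big].
\]
On $\{Y>0\}$ we have $\alpha^1>q\vee h$. So $|\delta^1|$ does not decrease, and both $\rho^1d\delta^1$ and $z^1d\delta^1$ are non-negative. If moreover $q>h$, we are not at a corner. Then $\alpha^2<q$, so $|\delta^2|$ does not increase and $\delta^1d\delta^2\le0$.

Thus the bracket is non-negative on $\{Y>0\}$, and by Tanaka's formula $Y^+$ is a bounded submartingale on $[0,T]$. Since $Y^+_T=0$, it vanishes. Now let $h\downarrow h^*$.

\medskip
{\em Step 2.} We describe the excursions of $q$ above $h^*$. Fix $h^*<h'<h$ and a time $r$, and let $\sigma=\inf\{t\ge r:q_t>h\}$. We work on $\{q_r<h,\ \sigma<T\}$.

If both $\alpha^i_\sigma$ were smaller than $q_\sigma$, then by right-continuity $q$ could not increase just after $\sigma$. So by Step 1 one of them equals $q_\sigma$, say $\alpha^1_\sigma=q_\sigma$. Let $\sigma'$ be the first time after $\sigma$ at which $q=h'$ or $\alpha^2\ge q$, capped at $T$.

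On $[\sigma,\sigma']$ the two $\delta^i$ have a common constant sign $\varsigma$, and $|\delta^2|$ does not increase. Therefore
\[
\varsigma\lambda^1z^1=\varsigma N^1-\lambda^1|\delta^2|
\]
is a submartingale there. It starts at $0$ and is non-positive by Step 1, so it vanishes, and so does its increasing part. Hence $\alpha^1=q$ and $\delta^2$ is constant on $[\sigma,\sigma']$.

As $\sigma'$ is not a corner, $\alpha^2_{\sigma'}<q_{\sigma'}$. So either $q_{\sigma'}=h'$, or $\sigma'=T$; in the latter case $\alpha^2_T\le0$ by $(K_0)$. In both cases $\alpha^2_{\sigma'}\le h'$. Since $\lambda^2\alpha^2=\delta^2N^2$ is a submartingale on $[\sigma,\sigma']$, we get $\alpha^2\le h'$ on this interval.

We have $q_0\le h^*$. So, letting $r,h,h'$ range over the rationals, we cover all excursions of $q$ above $h^*$. This proves (i) and (ii) for $h^*$.

\medskip
{\em Step 3.} Let $h>h^*$ and define $\Pi^h$ by \eqref{eq:Pi} with $h^*$ in place of $h_0$. The two formulae agree where both apply, and $\Pi^h$ is positive and bounded. Put $\Xi=\sqrt{\lambda^1\lambda^2\Pi^h}$ and $Y^i=h\lambda^i-\delta^iN^i$. Then $dY^i+N^id\delta^i$ is the differential of a local supermartingale.

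On $\{q<h\}$ we have $\Xi=\sqrt{Y^1Y^2/(h-q)}$. The geometric mean is concave and increasing. So by It\^o's formula $d\Xi$ is the sum of a local supermartingale term and
\[
\frac\Xi2\sum_i\Big(\frac{\delta^j}{h-q}-\frac{\rho^i}{h-\alpha^i}\Big)d\delta^i=-\frac\Xi2\sum_i\frac{h\,z^i\,d\delta^i}{(h-q)(h-\alpha^i)}\le0 .
\]
On an excursion above $h^*$ with $\alpha^i=q$, we have $\Xi=\sqrt{\lambda^iY^j}$ with $\delta^j$ constant. This is again a local supermartingale. The process $q$ moves only finitely often between two fixed levels in $(h^*,h)$, so the two descriptions combine to give (iii) for $h^*$.

\medskip
{\em Step 4.} Suppose that $h^*>h_0$, and let $C$ bound $|q|$. By $(K_0)$ we have $\Pi^h_T\ge h$ if $q_T\ge0$, and $\Pi^h_T\ge h^2/(h+C)$ if $q_T<0$. By Step 3 and the bounds on $\lambda^i$, there is then a constant $c>0$ such that $\Pi^h\ge c$ on $[0,T]$ for all $h\in(h^*,h^*+1)$.

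At a corner we have $\Pi^h\le h-q$. Letting $h\downarrow h^*$, we find that $q\le h^*-c$ at every corner. This contradicts the minimality of $h^*$.
\end{proof}

\begin{lemma}\label{lem:B}
Suppose in addition that $N^1$ and $N^2$ are martingales, that $\delta_0=0$, and that $\delta=0$ from some finite time on. Suppose also that there are regular times $T_k\uparrow\infty$. Then $z^i\,d\delta^i=0$ for $i=1,2$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:A} with $h_0=0$. Since $\Pi^h_0=h$, the maximal inequality for supermartingales shows that $\sup_{[0,T_k]}\Pi^h\to0$ in probability as $h\downarrow0$. By \eqref{eq:Pi} and $(K_0)$, we therefore have $\alpha^1\alpha^2=0$ at all times, and $\alpha^1=\alpha^2=0$ whenever $q=0$. Say that a time is \emph{of type} $i$ if $\delta^i\ne0$ and $\rho^i=0$. We have shown that every time with $\delta\ne0$ has a type.

Let a rational time $r$ be of type $1$, and let $r'$ be the next zero of $\delta^1$. By Lemma \ref{lem:A}, $\alpha^1$ is positive only on excursions of $q$ above $0$ on which $\alpha^1=q$ and $\delta^2$ is a non-zero constant. Such an excursion starts at a zero of $\delta^1$ and does not contain $r$, so it does not meet $[r,r')$. Hence the martingale $N^1$, which vanishes at $r$, has only one sign on $[r,r')$. So it vanishes on all of $[r,r')$.

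On $[r,r')$, then, $|\delta^1|$ can decrease only where $q\ge0$, and it is constant on the excursions of $q$ above $0$. So it decreases only where $\delta^2=0$. It does decrease just before $r'$, which gives $\delta_{r'}=0$.

Thus a type persists until $\delta$ returns to the origin. No rational time has both types, since $|\delta^1|$ could then never decrease. Consequently each excursion of $\delta$ from the origin has a single type.

Let $H$ be the indicator of the excursions of type $1$. The processes $H\delta^2$ and $Hq$ are adapted and continuous, with $d(H\delta^2)=H\,d\delta^2$ and $d(Hq)=H\,dq$. They vanish at time $0$ and at all large times. As $\rho^1=0$ on $\{H=1\}$,
\[
\E\int H\lambda^2\,(z^1d\delta^1+z^2d\delta^2)=\E\int N^2\,d(H\delta^2)-\E\int\lambda^2\,d(Hq)=0,
\]
where we integrated by parts and used that $N^2$ and $\lambda^2$ are bounded martingales. By \eqref{eq:move}, both measures $z^id\delta^i$ vanish on $\{H=1\}$. The excursions of type $2$ are symmetric, and $|d\delta^i|$ does not charge $\{\delta=0\}$.
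\end{proof}

\subsection{Interchanging two candidates}
Let $X$ and $\tilde X$ be candidates. We first remove their jumps by a change of time, as in \cite{K}. Put
\[
C_t=t+1+\sum_i\big(s_i-S^i_t+\tilde s_i-\tilde S^i_t\big),\qquad t(r)=\inf\{t\ge-1:C_t>r\},\quad r\ge0 .
\]
Evaluate the filtration, the martingales and the payoffs at $t(r)$. Interpolate $(S,\tilde S)$ linearly over each interval $[C_{t-},C_t]$. We call the result the \emph{unfolded} pair. In it, $t(\cdot)$, $S$ and $\tilde S$ are $1$-Lipschitz, $t(r)\ge r-5$, and $S^i=\tilde S^i=\kappa_i$ for $r\ge\theta+6$.

For an unfolded pair with positive martingales, let $W^i=M^i/S^j$ and $\tilde W^i=\tilde M^i/\tilde S^j$, and put
\begin{equation}\label{eq:dict}
\delta^i=1-\tilde S^i/S^i,\qquad\lambda^i=M^i,\qquad N^i=M^i-\tilde M^i.
\end{equation}
Then
\begin{equation}\label{eq:zd}
z^i=\frac{\tilde S^j}{M^i}\,(W^i-\tilde W^i),\qquad d\delta^i=\frac{\tilde S^i}{S^i}\Big(\frac{|d\tilde S^i|}{\tilde S^i}-\frac{|dS^i|}{S^i}\Big).
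\end{equation}
So \eqref{eq:move} holds provided that
\begin{equation}\label{eq:order}
W^i\le\tilde W^i\quad|dS^i|\text{-a.e.},\qquad W^i\ge\tilde W^i\quad|d\tilde S^i|\text{-a.e.}
\end{equation}

Next, with $y^i=(S^i-\tilde S^i)^+(M^i-\tilde M^i)^+$, define the continuous function
\[
\phi(X,\tilde X)=y^1y^2+\sum_iy^i\,(M^i\tilde S^j-\tilde M^iS^j)^+
\]
of the current values of the candidates. The inequality $\alpha^i>q^+$ means that $\delta^i$, $\rho^i$ and $z^i$ are all positive or all negative. From this one sees that $(K_0)$ holds exactly when $\phi(X,\tilde X)=\phi(\tilde X,X)=0$.

Finally, in the original time scale, we measure errors by
\[
\Err(X,\tilde X)=\sum_i\E\int\Big[(M^i-F^iS^j)^++(F^i\tilde S^j_--\tilde M^i)^+\Big]|dS^i| .
\]

\begin{proposition}\label{prop:ex}
Let $X^m\to X$ and $\tilde X^n\to\tilde X$ weakly, where $X$ and $\tilde X$ dominate $F$ and have the same initial state. Suppose that all the martingales are bounded below by a continuous deterministic function $c(t)>0$, and that
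\begin{equation}\label{eq:err}
\limsup_n\limsup_m\big[\Err(X^m,\tilde X^n)+\Err(\tilde X^n,X^m)\big]=0.
\end{equation}
Suppose also that either $c$ is constant, or
\begin{equation}\label{eq:phi}
\limsup_n\limsup_m\int\big[\phi(X^m,\tilde X^n)+\phi(\tilde X^n,X^m)\big]\,d\nu=0.
\end{equation}
Then $(S^1,\tilde S^2,\tilde M^1,M^2)$ is a solution for $F$.
\end{proposition}

\begin{proof}
Write $S_\circ=\frac12(S_-+S)$. For any two candidates put
\[
R(X,\tilde X)=\E\int(\tilde M^1-F^1\tilde S^2_\circ)\,|dS^1|+\E\int(M^2-F^2S^1_\circ)\,|d\tilde S^2|.
\]

{\em Step 1.} We claim that $\limsup_n\limsup_mR(X^m,\tilde X^n)\le0$. If not, there is a sequence of pairs along which $R$ stays above a positive constant, while the following tend to zero: the difference of the initial states, the errors in \eqref{eq:err} and, if \eqref{eq:phi} is assumed, the integral there.

Unfold these pairs. For each of them,
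\begin{align}
\sum_i\E\int\Big[(W^i-\tilde W^i)^+|dS^i|+(\tilde W^i-W^i)^+|d\tilde S^i|\Big]&\le\frac{\Err(X,\tilde X)+\Err(\tilde X,X)}\kappa,\label{eq:b1}\\
R(X,\tilde X)-\sum_i\E\int|W^i-\tilde W^i|\,\big(|dS^i|+|d\tilde S^i|\big)&\le\frac{\Err(X,\tilde X)+\Err(\tilde X,X)}\kappa.\label{eq:b2}
\end{align}

The Lipschitz processes $(t(\cdot),S,\tilde S)$ are tight for locally uniform convergence. Uniformly bounded martingales are tight on the space of c\`adl\`ag paths with the topology of convergence in Lebesgue measure \cite[Theorem 4]{MZ}. Take a joint limit in law.

In the limit, $M^i$ and $\tilde M^i$ are martingales in the augmented filtration generated by all the coordinates. This follows by testing their time averages against bounded continuous functionals of the past; see also \cite[Theorem 11]{MZ}. They are bounded below by $c(t(r))$. The probability that $S^i$ or $\tilde S^i$ differs from $\kappa_i$ at time $r$ is at most $\P(\theta+6>r)$.

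Over bounded intervals, the integrals in \eqref{eq:b1} and \eqref{eq:b2} are bounded continuous functionals of the paths. Indeed, the integrands converge in $L^1$ and the derivatives of $S$ and $\tilde S$ converge weakly$^*$ in $L^\infty$. The remaining tails are uniformly small in expectation. So the expectations converge, and \eqref{eq:order} holds in the limit.

We are thus in the setting of Section \ref{sec:pair}, with $\delta_0=0$ and with $\delta=0$ at all large times. If $c$ is constant, every finite stopping time at which $S^i=\tilde S^i=\kappa_i$ for both $i$ is regular. If \eqref{eq:phi} holds, then in the limit $(K_0)$ holds for $dt(r)$-almost every $r$. By right-continuity it holds at $T_k=\inf\{r:t(r)>k\}$, so these times are regular.

In both cases Lemma \ref{lem:B} gives $z^id\delta^i=0$. By \eqref{eq:zd} and \eqref{eq:order}, this means that $W^i=\tilde W^i$ almost everywhere for $|dS^i|+|d\tilde S^i|$. Now \eqref{eq:b2} gives $\limsup R\le0$, a contradiction.

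\medskip
{\em Step 2.} The functional $R$ is affine in each argument. By Step 1 we can choose convex combinations of the $\tilde X^n$, and then convex combinations of the $X^m$ with much larger indices, that converge pathwise and along which $\limsup R\le0$.

Let $\underline F=F^1\wedge F^2$. For any two candidates we have $\tilde S^2_\circ|dS^1|+S^1_\circ|d\tilde S^2|=|d(S^1\tilde S^2)|$. So the sum of the two payoff terms in $R$ is the expectation of
\[
\int\underline F\,|d(S^1\tilde S^2)|+\int(F^1-\underline F)\tilde S^2_\circ\,|dS^1|+\int(F^2-\underline F)S^1_\circ\,|d\tilde S^2|.
\]
Along our combinations the first integral converges. By monotonicity, the $\limsup$ of each of the other two is at most its value for the limits, with $S_-$ in place of $S_\circ$. The martingale terms in $R$ converge. By Fatou's lemma, the limits therefore satisfy
\[
\E\Big[\int(\tilde M^1-F^1\tilde S^2_-)|dS^1|+\int(M^2-F^2S^1_-)|d\tilde S^2|+\sum_t\underline F_t\,\Delta S^1_t\,\Delta\tilde S^2_t\Big]\le0 .
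\]
All three terms are non-negative, so they vanish. As the martingales are positive, $F^1>0$ holds $|dS^1|$-a.e.\ and $F^2>0$ holds $|d\tilde S^2|$-a.e. The third term then shows that $S^1$ and $\tilde S^2$ have no common jumps. So the left limits can be dropped from the first two terms, which proves the proposition.
\end{proof}

\section{Existence of Nash equilibria}\label{sec:NE}

In Sections \ref{sec:scheme} and \ref{sec:pos} we fix $F=G+\eps$ with $0<\eps\le\kappa v(0)$.

\subsection{Alternating moves}\label{sec:scheme}
Let $\eta\in(0,1]$. Let $-1<\beta_1<\dots<\beta_{2J}$ be bounded stopping times with $\beta_2\le1$ and $\beta_{k+2}\le\beta_k+1$. We construct a candidate in which Player 1 moves only at the odd $\beta_k$ and Player 2 only at the even ones.

Let $\mathcal W$ be the set of continuous maps $w:[\kappa_1,1]\times[\kappa_2,1]\to[0,2]^2$ such that, for $i=1,2$,
\begin{itemize}
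\item $w^i$ is non-increasing in $s_i$ and non-decreasing in $s_j$;
\item $w^i/s_j$ is non-increasing in $s_j$.
\end{itemize}
This set is convex and closed in the supremum norm, so it is stable under conditional expectations. Put $w_{2J+1}=0$. Given $w_{k+1}$, let $\bar w_k=\E[w_{k+1}|\F_{\beta_k}]$.

Suppose that $k$ is odd; even $k$ are treated symmetrically. Dropping the index $k$ and writing $F^1=F^1_{\beta_k}$, define
\begin{gather*}
b(s_2)=\max\big(\{\kappa_1\}\cup\{x\in[\kappa_1,1]:\bar w^1(x,s_2)/s_2\ge F^1+\eta x\}\big),\qquad s'=(s_1\wedge b(s_2),s_2),\\
w^1(s)=\bar w^1(s')\vee F^1s_2,\qquad w^2(s)=\bar w^2(s').
\end{gather*}
The function $\bar w^1(x,s_2)/s_2-\eta x$ is continuous, strictly decreasing in $x$ and non-increasing in $s_2$. Hence $b$ is continuous and non-increasing.

We check that $w\in\mathcal W$. Every property follows at once from those of $\bar w$ and $b$, except for the monotonicity of
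\[
w^1(s)/s_2=\max\{\bar w^1(s)/s_2,\ \bar w^1(b(s_2),s_2)/s_2,\ F^1\}.
\]
The middle term is continuous. It equals $F^1+\eta b(s_2)$ where $\kappa_1<b<1$, and it is non-increasing on the intervals where $b=1$ or $b=\kappa_1$. So it is non-increasing.

Given an initial state, let $S$ jump from $s$ to $s'$ at each $\beta_k$ and be constant in between. With $\beta_0=-1$ and $\beta_{2J+1}=\infty$, put
\[
M^i_t=\E[w^i_{k+1}|\F_t](S_{\beta_k})+\sum_{l=1}^k\big(w^i_l(S_{\beta_l-})-\bar w^i_l(S_{\beta_l})\big),\qquad\beta_k\le t\le\beta_{k+1}.
\]
This is a continuous martingale. The summands are non-negative, and they vanish as long as $S^i>\kappa_i$. We stop $M^i$ when it reaches $3$, which can only happen after $S^i$ has reached $\kappa_i$.

Each player moves to $\kappa_i$ at her last move, where $\bar w^i=0$. She also does so at any move after $\theta$, because backward induction gives $\bar w^i_k\le F^i_\theta s_j$ on $\{\beta_k\ge\theta\}$. So we have constructed a candidate. It satisfies
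\begin{equation}\label{eq:scheme}
M^i\ge F^iS^j\ \text{ at the moves of Player }i,\qquad M^i\le F^iS^j+\eta\ \text{ at the jumps of }S^i .
\end{equation}
Since $M^i$ is constant after the last move of Player $i$, it follows that $M^i\ge\kappa\eps$.

Put $f^i=(F^iS^j_--M^i)^+$. If $\sigma$ is a stopping time and $\beta\ge\sigma$ is a move of Player $i$, then \eqref{eq:scheme} gives
\begin{equation}\label{eq:f}
f^i_\sigma\le\E\big[\,|F^i_\sigma-F^i_\beta|+2(S^j_{\sigma-}-S^j_\beta)\,\big|\,\F_\sigma\big].
\end{equation}

\subsection{Payoffs bounded away from zero}\label{sec:pos}
The error $f^i$ need not be small at all times, because a player may be unable to move just before a large move of her opponent. We therefore use two sequences of grids, and choose the second to fit the limit of the first.

\begin{proposition}\label{prop:pos}
There is a balanced solution for $F=G+\eps$.
\end{proposition}

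\begin{proof}
{\em Step 1.} (The first sequence.) For $m\ge2$ take $\eta=1/m$ and $\beta_k=k/m$, $k\le2m^2$, and put $\bar w_0=\E[w_1]$. By Brouwer's theorem there is a state $s^m$ such that, for $i=1,2$, the number $s^m_i$ is the projection onto $[\kappa_i,1]$ of
\[
s^m_i+\bar w^i_0(s^m)-\tfrac12F^i_0(1+s^m_j).
\]
Let $X^m$ be the candidate of Section \ref{sec:scheme} with this initial state, except that we add the constant $(F^i_0s^m_j-\bar w^i_0(s^m))^+$ to $M^i$ before stopping it at $3$. This constant vanishes unless $s^m_i=\kappa_i$, so \eqref{eq:scheme} and \eqref{eq:f} still hold. Moreover $X^m$ is balanced, and $f^{i,m}=0$ on $[-1,0]$.

Along a subsequence, $X^m$ converges weakly to a balanced candidate $X$, with initial state $s$. Define the optional random measure
\[
L=|dS^1|+|dS^2|+e^{-t-1}dt .
\]
It has mass at most $3$ and no atom at $-1$. Use \eqref{eq:f}, and apply \eqref{eq:usc} to the indicator of $[\sigma,\sigma+h]$ with $h\downarrow0$. For every bounded stopping time $\sigma$ this gives
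\begin{equation}\label{eq:fm}
\limsup_m\E[f^{i,m}_\sigma]\le2\,\E[L(\{\sigma\})].
\end{equation}
In particular $\int f^{i,m}d\nu\to0$, so by convexity $M^i\ge F^iS^j$ holds $\nu$-a.e. Taking left limits gives the domination inequality for $t>-1$. At $t=-1$ it holds because $M^i_{-1}\ge\kappa v(0)\ge\eps=F^i_{-1}$. So $X$ dominates $F$.

\medskip
{\em Step 2.} (The second sequence.) Fix $\eta=1/n$ and put $\sigma_0=-1$. Let $\sigma_l$ be the first time $t>\sigma_{l-1}$ at which
\[
\max_i|F^i_t-F^i_{\sigma_{l-1}}|\ge\eta,\qquad\text{or}\quad L((\sigma_{l-1},t])\ge\eta,\qquad\text{or}\quad t=\sigma_{l-1}+\tfrac14 .
\]
These times increase strictly to infinity. Choose $J$ with $\E[L((\sigma_J,\infty))]\le\eta$.

We choose times $\sigma_{l-1}<\beta_{2l-1}<\beta_{2l}<\sigma_l$ backwards, together with the maps $w_k$. Suppose that $w_{2l+1}$ is known. The time $\sigma_l$ is predictable and $\F_{\sigma_l-}=\F_{\sigma_l}$. So, by martingale convergence in the space of continuous maps, there is a stopping time $\beta_{2l}\in(\sigma_{l-1},\sigma_l)$ with
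\[
\E\Big[\big\|\E[w_{2l+1}|\F_{\sigma_l}]-\bar w_{2l}\big\|+|F_{\sigma_l}-F_{\beta_{2l}}|+L([\beta_{2l},\sigma_l))\Big]\le\eta/J.
\]
This determines $w_{2l}$. In the same way there is a stopping time $\beta_{2l-1}\in(\sigma_{l-1},\beta_{2l})$ with
\[
\E\Big[\|w_{2l}-\bar w_{2l-1}\|+|F_{\beta_{2l}}-F_{\beta_{2l-1}}|+L([\beta_{2l-1},\beta_{2l}))\Big]\le\eta/J.
\]
Let $\tilde X^n$ be the resulting candidate with initial state $s$, and let $\tilde f^i\le2$ be its errors. We estimate $\E\int\tilde f^i\,dL$ in three parts.
\begin{itemize}
\item The intervals $[\beta_{2l-1},\sigma_l)$ and $(\sigma_J,\infty)$ have total expected $L$-mass at most $3\eta$.
\item By \eqref{eq:scheme} and the last two displays, $\E[\tilde f^i_{\sigma_l}]\le2\eta/J$ for each $l$.
\item The interval $(\sigma_{l-1},\beta_{2l-1})$ has $L$-mass at most $\eta$. On it, by \eqref{eq:f}, $\tilde f^i$ is bounded by the optional projection of $2\eta+2(\tilde S^j_{\sigma_{l-1}}-\tilde S^j_{\sigma_l})$. These intervals therefore contribute at most $8\eta$ in total.
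\end{itemize}
Hence, for an absolute constant $C$,
\begin{equation}\label{eq:fn}
\E\int\tilde f^i\,dL\le C/n,\qquad\sum_k\E[L(\{\beta_k\})]\le2/n .
\end{equation}
Along a subsequence $\tilde X^n$ converges weakly to a candidate $\tilde X$. By \eqref{eq:fn} it dominates $F$, as in Step 1.

\medskip
{\em Step 3.} The paths of $\tilde f^i$ are upper semicontinuous. So \eqref{eq:scheme}, \eqref{eq:usc} and \eqref{eq:fn} give $\limsup_m\Err(X^m,\tilde X^n)=O(1/n)$. Likewise \eqref{eq:scheme}, \eqref{eq:fm} and \eqref{eq:fn} give $\limsup_m\Err(\tilde X^n,X^m)=O(1/n)$.

Apply Proposition \ref{prop:ex} with $c=\kappa\eps$, and again with the names of the players exchanged. It shows that
\[
(S^1,\tilde S^2,\tilde M^1,M^2)\qquad\text{and}\qquad(\tilde S^1,S^2,M^1,\tilde M^2)
\]
are solutions. Apply the proposition once more, to the two constant sequences formed by these solutions. We conclude that $X=(S^1,S^2,M^1,M^2)$ is a solution, and it is balanced.
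\end{proof}

\subsection{General payoffs}
We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $n=2$ and $\pi_1,\pi_2\in(0,1)$, and let Assumption \ref{ass} hold. Then the game has a Nash equilibrium in randomised stopping times.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:red} and Proposition \ref{prop:ver}, it is enough to find a balanced solution for $G$. Let $\eps_k\downarrow0$, and let $X^k$ be a balanced solution for $G+\eps_k$ with initial state $s^k$.

Passing to a subsequence, we may assume that $X^k$ converges weakly to a candidate $X$. This candidate dominates $G$ and is balanced for $G$. By a diagonal argument we may also assume that $f(X^k)$ converges weakly in $L^2(\nu)$ for every continuous function $f$ on $[0,3]^4$.

We apply Proposition \ref{prop:ex} with $F=G$ and $c=\kappa v$, taking both sequences equal to $(X^k)$. Condition \eqref{eq:err} is clear, so only \eqref{eq:phi} needs proof.

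\medskip
{\em Step 1.} Fix $k<l$ and unfold the pair $(X^k,X^l)$. Write $(S,M)$ for the first candidate. Write $(\tilde S,\tilde M)$ for the second, but with its martingales replaced by the supermartingales
\[
\tilde M^i:=M^{i,l}+(\eps_k-\eps_l)\tilde S^j .
\]
Both $W^i$ and $\tilde W^i$ are then at least $G^i+\eps_k$, with equality $|dS^i|$-a.e.\ and $|d\tilde S^i|$-a.e., respectively. So \eqref{eq:order} holds, and the processes in \eqref{eq:dict} satisfy \eqref{eq:move}.

Now replace $\delta^i$ and $N^i$ by their positive parts. This preserves \eqref{eq:move}. Moreover $(N^i)^+$ is a submartingale and $(\delta^i)^+\ge0$, so we are in the setting of Section \ref{sec:pair}. Since $\lambda^i\ge\kappa\eps_k$, the first time at which $S^i=\tilde S^i=\kappa_i$ for both $i$ is regular. Lemma \ref{lem:A} gives $(K_{h_0})$ for the positive parts, with $h_0=|s^k-s^l|^2/\kappa^2$.

In terms of the processes in \eqref{eq:dict}, this says two things. If $\delta^i,\rho^i,z^i>0$, then $\rho^i\delta^i\le h_0$. If $\delta^1,\delta^2,\rho^1,\rho^2>0$, then $\rho^1\delta^1\wedge\rho^2\delta^2\le h_0$. Undoing the change in $\tilde M$ costs $O(\eps_k)$ in the Lipschitz function $\phi$. So at all times
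\[
\phi(X^k,X^l)\le C\,(\eps_k+|s^k-s^l|^2),
\]
where $C$ depends only on $\kappa$. Consequently $\lim_k\limsup_l\int\phi(X^k,X^l)\,d\nu=0$.

\medskip
{\em Step 2.} For every continuous function $\psi$ on $[0,3]^4\times[0,3]^4$,
\[
\lim_k\lim_l\int\psi(X^k,X^l)\,d\nu=\lim_k\lim_l\int\psi(X^l,X^k)\,d\nu .
\]
Indeed, if $\psi$ is a product $f\otimes g$, both sides equal the inner product of the weak limits of $f(X^k)$ and $g(X^k)$. The general case follows from the Stone--Weierstrass theorem. Taking $\psi=\phi$ and using Step 1 gives \eqref{eq:phi}. Hence $X$ is a solution for $G$.
\end{proof}

\subsection{Comments on the result}

\subsubsection*{Other tie rules}
Suppose that in a tie Player $i$ receives a share $\omega_i\in[0,1]$ of her payoff, with $\omega_1+\omega_2=1$. This includes the priority rule of \cite{EW}. Theorem \ref{thm:main} remains true: replace $\frac12(1+s_j)$ by $s_j+\omega_i(1-s_j)$ in \eqref{eq:bal} and in the fixed point problem for $s^m$. The only further change is at the end of the proof of Proposition \ref{prop:ver}. There $S^j_0<s_j$ now forces $\omega_j=0$, and in that case $P^i_0=G^i_0$ does not depend on $S^j_0$.

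\subsubsection*{Why interchange is plausible}
The following is only a heuristic. Let the payoffs be deterministic and positive, and let $\Lambda^i=-\log S^i$ be continuous. The best reply conditions are then those of the game with payoffs $\int(\log G^i-\Lambda^j)\,d\Lambda^i$. The sum $\int\Lambda^2d\Lambda^1+\int\Lambda^1d\Lambda^2$ does not depend on the strategies, so this game is equivalent to a zero-sum game. With random payoffs the equivalence is lost, because the two players weight the future with different martingales $\lambda^1$ and $\lambda^2$. The geometric mean in Lemma \ref{lem:A} is what absorbs this difference.

\subsubsection*{What is not covered}
The proof uses $\kappa>0$ and $V^i>0$ to keep the martingales away from zero. We do not know whether an equilibrium always exists for different payoffs when exactly one $\pi_i$ equals $1$, or when a one-player value can vanish in finite time.

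\section{A three-player game with no equilibrium}\label{sec:three}

\begin{theorem}\label{thm:three}
Let $n\ge3$ and $\pi_i=\frac12$ for all $i$. Let $(\F_t)$ be the augmented filtration of a Brownian motion of any finite dimension. There are bounded payoffs satisfying Assumption \ref{ass} for which the game has no Nash equilibrium.
\end{theorem}

The game has infinitely many steps, accumulating at time $0$. At each step one player is forced to stop with a probability that encodes the negation of a bit encoded at an earlier step. A coin decides which earlier step is read.

\subsection{The payoffs}
Fix a small $\eps>0$. The constants in $O(\cdot)$ are absolute. Put
\[
a_m=\eps^{m+6},\qquad\xi_m=a_{m+2}/10,\qquad\eta_m=\eps^{m+9}.
\]
A random variable is \emph{drawn} on an interval if it is a function of the Brownian increment over that interval.

For $m\ge1$, \emph{step} $m$ is the interval $I_m=[2^{-m},2^{1-m}]$, so the steps occur in decreasing order of $m$. Step $m$ belongs to the player $i(m)\in\{1,2,3\}$ with $i(m)\equiv m\pmod 3$. Divide $I_m$ into three equal parts.
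\begin{itemize}
\item On the first part, independent uniform variables $d_m\in\{1,2\}$ and $c_m\in\{\frac43,\frac53\}$ are drawn.
\item The second part is the \emph{window} of step $m$. Its midpoint is $t_m$ and its right endpoint is $b_m$.
\item On the third part, an \emph{exit} event of probability $\eps^m$ is drawn.
\end{itemize}
Let $\mu$ be the largest $m$ at which an exit occurs, with $\mu=0$ if there is none. It is finite by the Borel--Cantelli lemma. Put $Z_t=\P(\mu=0|\F_t)$. This continuous martingale is constant during each window. In the window of step $m$ it equals $1-O(\eps)$ on $\{\mu\le m\}$ and $0$ elsewhere.

Put $g_m=1$ for $m\le0$, and $g_m=g_{m-3}+\frac92\eps^m$ for $m\ge1$. For $i=1,2,3$ choose a continuous function $g^i\ge0$ on $[0,2]$ with the following properties.
\begin{itemize}
\item[(a)] On the window of a step $m$ belonging to Player $i$, the function $g^i$ has a strict maximum $g_m$ at $t_m$.
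\item[(b)] If $t\in I_m$ is not interior to such a window, then $g^i(t)\le g_{m'}-\eps^m$. Here $m'\ge m-3$ is the step of the next window of Player $i$, and $g_{m'}=1$ if there is none.
\item[(c)] $g^i<1$ on $[1,2]$, $g^i(2)=0$, and $g^i(0)$ is the limit of $g_m$ along the steps of Player $i$.
\end{itemize}
A piecewise linear function will do. For $i=i(m)$ we have
\begin{equation}\label{eq:gmax}
g^i\le g^i(0)=g_{m-3}+\tfrac92\eps^m+O(\eps^{m+3})\le1+5\eps .
\end{equation}
On $[0,2]$ we set $G^i_t=g^i(t)Z_t$.

On $[2,7]$ the payoffs are zero except for certain \emph{tents} in the three \emph{slots} $[3,4]$, $[5,6]$ and $[6,7]$. A tent of height $h$ equals $h$ at the midpoint of its slot, vanishes at the endpoints, and is linear in between. A fair three-sided die is drawn on $[2,3]$, and a fair coin on $[4,5]$.
\begin{itemize}
\item If $\mu=0$, the die selects a player $l$. The other two of Players $1,2,3$ have tents of height $\eta_0$, one in the first slot and one in the second. Player $l$ has a tent of height $12$ in the third slot.
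\item If $\mu=m\ge1$, put $i=i(m)$. The die selects one of the three \emph{tests}
\[
(j,c)=(i,a_m),\qquad(i,2a_m),\qquad\big(i(m+d_m),\,c_ma_{m+d_m}\big).
\]
Let $k$ be the smallest element of $\{1,2,3\}\setminus\{i,j\}$. Player $k$ has a tent of height $\eta_m/(2-c)$ in the first slot. On heads, Player $i$ has a tent of height $12$ in the second slot. On tails, Player $j$ has a tent of height $\eta_m$ in the second slot, and Player $k$ has one of height $2\eta_m$ in the third.
\end{itemize}
Finally, $G^i_t=\eta_\mu^2(t-7)e^{7-t}$ for $t\ge7$ and all $i\le n$. Players $4,\dots,n$ have zero payoff before time $7$.

These payoffs are bounded and continuous, they tend to $0$ at infinity, and they are positive after time $7$. So Assumption \ref{ass} holds, by the standard theory of optimal stopping.

\subsection{Analysis of a supposed equilibrium}
Suppose that there is an equilibrium. We only use levels $u$ for which $\gamma^i(u)$ is optimal, which is the case for almost every $u$. On any event in $\F_\sigma$ on which $\gamma^i(u)\ge\sigma$, this time is then conditionally optimal among all stopping times not smaller than $\sigma$. Note that $\Gamma^i\le u$ before $\gamma^i(u)$, and $\Gamma^i\ge u$ from $\gamma^i(u)$ on.

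Waiting always has positive value, so nobody stops while her payoff is zero. In particular, Players $4,\dots,n$ play no role before time $7$. On $\{\mu=m\}$ with $m\ge1$, nobody stops between the end of step $m$ and time $3$.

On $\{\mu=m\}$, say that a test $(j,c)$ is \emph{passed} if $\Gamma^j_2>c+\xi_m$, and \emph{failed} if $\Gamma^j_2<c-\xi_m$. Let $H^i$ be the largest expected payoff, given $\F_2$, that Player $i$ can obtain from time $2$ on.

\begin{lemma}\label{lem:test}
On $\{\mu=0\}$ we have $1\le H^i\le1+\eta_0$ for $i\le3$. On $\{\mu=m\}$ with $m\ge1$, put $i=i(m)$. Then $H^l\le2\eta_m$ for $l\ne i$, and
\[
H^i\ge5\prod_{l\ne i}S^l_2\ \text{ if two tests are passed},\qquad H^i\le4+\eta_m\ \text{ if two tests are failed}.
\]
\end{lemma}

\begin{proof}
A player who knows that her current tent is her last has stopped by its midpoint, because every later time is strictly worse. On $\{\mu=0\}$, the tent of height $12$ is therefore worth $\frac13\cdot12\cdot\frac14=1$, and all other payoffs are at most $\eta_0$.

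Now let $\mu=m$, let the selected test be $(j,c)$, and let $l$ be the one of Players $1,2,3$ other than $j$ and $k$. Stopping at the midpoint of the first slot gives Player $k$
\[
\frac{\eta_mS^l_2}{2}\cdot\frac{2-\Gamma^j_2}{2-c}.
\]
On tails, Player $j$ stops in the second slot. So waiting beyond the first slot is worth $\frac12\eta_mS^l_2+O(\eta_m^2)$ to Player $k$. Recall that $\eta_m=10\eps\xi_m$. It follows that Player $k$ does not stop in the first slot if the test is passed, and that $\Gamma^k_4=1$ if it is failed.

Each test is selected together with heads with probability $\frac16$. Its contribution to $H^i$ through the tent of height $12$ is thus twice the product of the opponents' values of $S_4$. This contribution always lies between $\prod_{l\ne i}S^l_2$ and $2$. It equals $2\prod_{l\ne i}S^l_2$ if the test is passed, and it is at most $1$ if the test is failed. The remaining payoffs are at most $\eta_m$ for Player $i$, and at most $2\eta_m$ for the others.
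\end{proof}

\begin{lemma}\label{lem:gate}
Put $x_m=\Gamma^{i(m)}_{b_m}/a_m$. Almost surely on $\{\mu\le m\}$,
\[
x_{m+d_m}>c_m+\tfrac1{10}\ \Rightarrow\ |x_m-1|\le\tfrac1{10},\qquad x_{m+d_m}<c_m-\tfrac1{10}\ \Rightarrow\ |x_m-2|\le\tfrac1{10}.
\]
\end{lemma}

\begin{proof}
We use the following argument three times. Let $i=i(m)$. If $m\ge4$, suppose we know that
\begin{equation}\label{eq:next}
P^i_{t_{m-3}}\ge\big(g_{m-3}-O(\eps^{m+1})\big)Z_{t_{m-3}}.
\end{equation}
Let $\sigma\le b_m$ be a stopping time. Consider an event in $\F_\sigma$ on which $Z_\sigma>0$ and on which, should $\mu=m$, two tests will be passed and the opponents will have $\Gamma^l_2\le20\eps$. Player $i$ can wait and collect $H^i$ if $\mu=m$. Otherwise she can stop at $t_{m-3}$ if $m\ge4$, or collect $H^i$ if $m\le3$. We have $\P(\mu=m|\F_\sigma)\ge\eps^mZ_\sigma$, and $Z$ is a martingale. So by Lemma \ref{lem:test} and \eqref{eq:gmax}, this plan yields at least
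\begin{equation}\label{eq:wait}
\big(g_{m-3}+5\eps^m-O(\eps^{m+1})\big)Z_\sigma>g^i(0)Z_\sigma\ge P^i_\sigma .
\end{equation}
Hence $\sigma$ is not optimal on that event.

\medskip
{\em Step 1.} We show that $\Gamma^i_2\le20\eps$ for all $i$. From any time $t\le2$, each player can secure $Z_t$ by waiting until time $2$. By (b) and (c), she therefore does not stop between her last window and time $2$. By \eqref{eq:P} and \eqref{eq:gmax}, she stops only at times when
\[
(1+5\eps)(1-\Gamma^l_t/4)\ge1,
\]
and so $\Gamma^l_t\le20\eps$, for every opponent $l$.

Let $u>20\eps$, and let $m\le3$ be the last step of Player $i$. On $\{\gamma^i(u)\le2\}$ we have $\gamma^i(u)\le b_m$. The opponents have $\Gamma^l\le20\eps$ at time $\gamma^i(u)$, and they do not stop in $[\gamma^i(u),2]$, where $\Gamma^i>20\eps$. If $\mu=m$, the first two tests are passed. By \eqref{eq:wait}, the event $\{\gamma^i(u)\le2\}$ is null.

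\medskip
{\em Step 2.} We prove by induction on $m$ that
\begin{equation}\label{eq:cap}
\Gamma^{i(m)}_{b_m}\le2a_m+\xi_m .
\end{equation}
At a time $t_{m'}$, the $\Gamma$ of each opponent of Player $i(m')$ is bounded by its value at the end of her next window, or of her last window if she has no next one. So if \eqref{eq:cap} holds for these two windows, then
\begin{equation}\label{eq:peak}
P^{i(m')}_{t_{m'}}\ge\big(g_{m'}-O(a_{m'-2})\big)Z_{t_{m'}} .
\end{equation}
For $m\ge4$, the induction hypothesis gives \eqref{eq:peak} with $m'=m-3$. This is \eqref{eq:next}, because $a_{m-5}=\eps^{m+1}$.

Now let $u>2a_m+\xi_m$. On $\{\gamma^{i(m)}(u)\le b_m\}$, the first two tests are passed if $\mu=m$. By Step 1 and \eqref{eq:wait} this event is null, which proves \eqref{eq:cap}.

Thus \eqref{eq:peak} holds for all $m'\ge1$. Comparing it with (b), we see that in $(0,2]$ a player stops only in her own windows. Letting $m\to\infty$ in \eqref{eq:cap} shows that nobody stops at time $0$.

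In particular, on $\{\mu=m\}$ we have $\Gamma^{i(m)}_2=a_mx_m$ and $\Gamma^{i(m+d_m)}_2=a_{m+d_m}x_{m+d_m}$. So the outcome of the third test is already determined when the window of step $m$ opens. As $\xi_m\le a_{m+d_m}/10$, the test is passed if $x_{m+d_m}>c_m+\frac1{10}$, and failed if $x_{m+d_m}<c_m-\frac1{10}$.

\medskip
{\em Step 3.} Let $i=i(m)$ and $u>a_m+\xi_m$. By \eqref{eq:cap} for step $m+3$, on $\{\gamma^i(u)\le b_m\}$ the time $\gamma^i(u)$ lies in the window of step $m$. If the third test is passed, then two tests are passed, and \eqref{eq:wait} applies. Hence $\Gamma^i_{b_m}\le a_m+\xi_m$ on $\{\mu\le m\}$ when the third test is passed.

\medskip
{\em Step 4.} We prove by induction on $m$ that on $\{\mu\le m\}$ we have $\Gamma^i_{t_m}\ge a_m-\xi_m$, where $i=i(m)$, and that $\Gamma^i_{t_m}\ge2a_m-\xi_m$ if the third test is failed. Let $u$ be below the relevant bound, and consider the event on which $\mu\le m$ and $\gamma^i(u)>t_m$.

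If $\gamma^i(u)\le b_m$, its payoff is strictly less than $P^i_{t_m}$. This follows from (a), because $Z$ and the opponents' strategies are constant in the window. If $\gamma^i(u)>b_m$, there are three cases.
\begin{itemize}
\item If $\mu=m$, then $\Gamma^i_2\le u$, so two tests are failed. The expected payoff is at most $4+\eta_m$.
\item If $\mu\ge1$ and $\mu\in\{m-1,m-2\}$, the expected payoff is at most $2\eta_{m-2}$.
\item In the remaining case, suppose first that $m\ge4$. Since $u<a_{m-3}-\xi_{m-3}$, the induction hypothesis places $\gamma^i(u)$ in the window of step $m-3$, where the payoff is at most $g_{m-3}Z_{t_{m-3}}$. If $m\le3$, then $\mu=0$ and the expected payoff is at most $1+\eta_0$.
\end{itemize}
So on $\{\gamma^i(u)>b_m\}$, the expected payoff given $\F_{b_m}$ is at most
\[
\big(g_{m-3}+4\eps^m+O(\eps^{m+1})\big)Z_{t_m}.
\]
By \eqref{eq:peak} this is strictly less than $P^i_{t_m}$. Hence the event under consideration is null, which completes the induction.

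The lemma follows from \eqref{eq:cap} and Steps 3 and 4, since $\xi_m\le a_m/10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
We work under $\hat\P=\P(\,\cdot\,|\mu=0)$. Under this measure the Brownian increments over different steps are still independent, and $(d_m,c_m)$ is still uniform. In particular $(d_m,c_m)$ is independent of $(x_{m+1},x_{m+2})$, which is $\F_{2^{-m}}$-measurable.

Call $x_m$ \emph{bad} if its distance from $\{1,2\}$ exceeds $\frac1{10}$, and let $r_m$ be the probability of this. By Lemma \ref{lem:gate}, $x_m$ can be bad only if $|x_{m+d_m}-c_m|\le\frac1{10}$. That requires $x_{m+d_m}$ to be bad, and it holds for at most one of the two values of $c_m$. Hence $r_m\le\frac14(r_{m+1}+r_{m+2})$, and so $\sup_mr_m=0$.

Put $\chi_m=1$ if $x_m$ is near $2$, and $\chi_m=-1$ if $x_m$ is near $1$. Lemma \ref{lem:gate} now gives
\begin{equation}\label{eq:Ts}
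\chi_m=-\chi_{m+d_m},\qquad m\ge1 .
\end{equation}
The means $e_m=\hat\E[\chi_m]$ therefore satisfy $e_{m+2}+e_{m+1}+2e_m=0$. Both characteristic roots of this recursion have modulus $\sqrt2$, and $(e_m)$ is bounded. So $e_m=0$ for all $m$.

Let $\mathcal G_k$ be generated by the Brownian increments within $[2^{-k},1]$. Iterating \eqref{eq:Ts} expresses $\chi_1$ as $\pm\chi_{k+1}$ or $\pm\chi_{k+2}$, where the sign and the index are determined by $d_1,\dots,d_k$. The variables $\chi_{k+1}$ and $\chi_{k+2}$ are independent of $\mathcal G_k$ and have mean zero. So $\hat\E[\chi_1|\mathcal G_k]=0$.

The $\mathcal G_k$ increase to $\F_1$ up to null sets, and $\chi_1$ is $\F_1$-measurable. By martingale convergence $\chi_1=0$, which contradicts $|\chi_1|=1$. Hence there is no equilibrium.
\end{proof}

\end{document}
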